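\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\G}{{\mathcal G}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}

\newtheorem{proposition}{Proposition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\title[Square summable eigenfunctions on planar graphs]{Square summable
eigenfunctions of elliptic operators on nonpositively curved planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study periodic and, more generally, unimodular random elliptic operators on
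planar graphs of nonpositive curvature. We prove a sharp bound for the von
Neumann dimension of their $\ell^2$-eigenspaces in terms of the variation of
the vertex degree. If the degree is constant, these eigenspaces vanish,
whatever the faces and the coefficients are. The proof works under a weaker
curvature condition, which also excludes finitely supported eigenfunctions of
all elliptic operators. As an application, we determine all vertex-transitive
plane tessellations whose adjacency operator has an $\ell^2$-eigenfunction.
\end{abstract}

\maketitle

\section{Introduction}

An elliptic operator on an infinite graph may have eigenfunctions of finite
support. Klassert, Lenz, Peyerimhoff and Stollmann \cite{KLPS} proved that this
cannot happen on a plane tessellation whose corner curvature, in the sense of
\cite{BP}, is nonpositive. Keller \cite{Ke} extended their theorem to general
planar graphs. Versions for polygonal complexes, and for curvature bounds
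outside a finite set, are given in \cite{KPP,BGK}.

One reason for the interest in such results is that, in amenable situations,
every jump of the integrated density of states comes from finitely supported
eigenfunctions \cite{DLMSY,KLS}. Their absence then gives continuity, as in the
classical argument of Delyon and Souillard \cite{DS}. Under negative curvature
this link breaks down, and one has to deal with square summable eigenfunctions
directly.

\smallskip

Much less is known about these. Aomoto \cite{Ao} showed that periodic Jacobi
matrices on regular trees have no eigenvalues; see \cite{BGM,Sa} for the further
theory on trees. Peyerimhoff and T\"aufer \cite{PT} found that the Laplacian has
$\ell^2$-eigenfunctions on exactly two of the eleven Euclidean Archimedean
tilings. Bordenave, Sen and Vir\'ag \cite{BSV} introduced a method which
excludes eigenvalues once a suitable invariant labelling of the vertices has
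been found, and Bordenave \cite{Bo} made it quantitative.

The closest result to ours is a recent theorem of Nachmias \cite{Na}: the
adjacency operator of a regular hyperbolic tiling has no
$\ell^2$-eigenfunctions. There, both the vertex degree and the face degree are
constant, and a labelling is constructed for each pair of degrees. Nachmias also
points out that the statement fails for some vertex-transitive tilings.

\smallskip

In this paper we treat all planar graphs of nonpositive curvature and all
elliptic operators on them which are periodic or, more generally, unimodular. We
use a flexible curvature condition, namely the existence of an \emph{angle
structure}. It holds for nonpositive corner curvature, but also for many graphs
with positively curved corners. We start by extending the theorems of
\cite{KLPS,Ke} to this class.

\smallskip

\textbf{Result 1} \textit{On a plane graph with an angle structure, no elliptic
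operator has a finitely supported eigenfunction.}

\medskip

The main result passes from finite support to square summability. For
nonpositive corner curvature it takes the following form, where $|v|$ is the
degree of $v$ and $o$ is the root.

\smallskip

\textbf{Result 2} \textit{Every $\ell^2$-eigenspace of a unimodular elliptic
operator on a plane graph of nonpositive curvature has von Neumann dimension at
most
\[
\frac12\,\EE\sum_{w\sim o}\Big|\frac1{|o|}-\frac1{|w|}\Big| .
\]
This bound is sharp. If the vertex degree is constant, then periodic elliptic
operators have no $\ell^2$-eigenfunctions, and random self-adjoint ones have a
continuous integrated density of states.}

\medskip

For vertex-transitive tessellations our criterion is also necessary. This gives
a complete classification, which contains the theorem of \cite{Na} and the
dichotomy found in \cite{PT}.

\smallskip

\textbf{Result 3} \textit{The adjacency operator of a vertex-transitive plane
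tessellation has an $\ell^2$-eigenfunction if and only if the vertex type is
$(3,a,a)$, or $(3,a,b,a)$ with $b\le 5<a$. For all other types, no periodic
elliptic operator has one.}

\medskip

The proofs use neither distance balls nor labellings. We attach a finite
dimensional subspace of the eigenspace to every vertex, edge and face. The Euler
characteristic of this family bounds the dimension of the eigenspace from above,
and is in turn bounded by a Gauss--Bonnet inequality.

Several ingredients have predecessors. Angle structures are a nonpositively
curved version of rhombic embeddings \cite{KS}, and we use them as weights are
used in the combinatorial Gauss--Bonnet theorem \cite{MW}. In the flat case,
Result 1 is akin to the layer stripping of critical planar networks \cite{CIM}.
Estimating $\ell^2$-invariants by Euler characteristics of sheaves is an idea
found in Friedman's work on graphs \cite{Fr}. Cutting a planar graph along a
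one-ended dual forest is the device by which treeability is proved in
\cite{CGMT}.

\section{Notation and results}

By a \emph{plane graph} $\G=(\V,\E,\F)$ we mean an infinite, connected, simple,
locally finite graph embedded in $\R^2$ so that every compact set meets only
finitely many edges. The \emph{faces} $f\in\F$ are the components of its
complement. The sides of a bounded face $f$ are counted with multiplicity along
the boundary walk $\partial f$, and $|f|$ is their number. For unbounded $f$ we
put $|f|=\infty$.

As in \cite{KLPS}, $\G$ is a \emph{tessellation} if all faces are bounded
polygons, each edge borders two different faces, and two different closed faces
meet in at most one vertex or one side. The graph has \emph{nonpositive
curvature} if
\[
\frac1{|v|}+\frac1{|f|}-\frac12\le0
\]
whenever the vertex $v$ lies on the boundary of the face $f$.

An \emph{elliptic operator} acts on functions $u:\V\to\C$ by
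\[
Lu(v)=a(v,v)u(v)+\sum_{w\sim v}a(v,w)u(w),
\]
where the coefficients are complex and $a(v,w)\ne0$ for $v\sim w$. We assume
neither symmetry nor boundedness. An \emph{eigenfunction} is a function $u\neq0$
with $Lu=\lambda u$ for some $\lambda\in\C$.

\begin{definition}
An \emph{angle structure} on $\G$ is a function $\alpha:\E\to[0,\frac12]$ such
that
\begin{align}
\sigma(v):=\sum_{e\ni v}\alpha(e)&\ge1 &&\text{for every vertex } v,\label{AV}\\
\sum_{e\in\partial f}\Big(\frac12-\alpha(e)\Big)&\ge1
&&\text{for every bounded face } f.\label{AF}
\end{align}
It is \emph{balanced} if $\sigma(v)=1$ for all $v$.
\end{definition}

To picture this, turn each edge $e$ into a rhombus spanned by its endpoints and
the centres of the two adjacent faces, with angle $2\pi\alpha(e)$ at the
endpoints. The conditions say that all total angles are at least $2\pi$. In
particular, isoradial graphs carry balanced angle structures.

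If $\G$ has nonpositive curvature, then
\begin{equation}\label{canon}
\alpha(vw):=\max\Big\{\frac1{|v|},\frac1{|w|}\Big\}
\end{equation}
is an angle structure. Indeed, \eqref{AV} is clear, and
$\frac12-\alpha(e)\ge1/|f|$ for every side $e$ of a face $f$.

\begin{theorem}\label{finite}
If a plane graph admits an angle structure, then no elliptic operator on it has
a finitely supported eigenfunction.
\end{theorem}

For square summable eigenfunctions some homogeneity is needed, since adding a
large potential at one vertex to a bounded self-adjoint operator creates an
eigenvalue. We use the framework of \cite{AL}. Let $(\G,o)$ be a random rooted
plane graph, taken up to homeomorphisms of the plane and marked with the
coefficients of $L$ and with $\alpha$. An object is \emph{equivariant} if it
depends measurably on the marked graph, does not depend on the root, and is
compatible with isomorphisms. The model is \emph{unimodular} if the mass
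transport principle
\[
\EE\sum_{v\in\V}m(o,v)=\EE\sum_{v\in\V}m(v,o)
\]
holds for every equivariant $m:\V\times\V\to[0,\infty]$.

Here is the basic example. Let $\Gamma$ be a group of automorphisms of a fixed
plane graph with finitely many vertex orbits. Vertex stabilizers are finite,
because automorphisms preserve or reverse the cyclic order of the edges. Choose
$o$ among orbit representatives $v$ with probability proportional to
$1/|\Gamma_v|$. Then all marks with a $\Gamma$-invariant law give a unimodular
model. We call $L$ \emph{periodic} if its coefficients are deterministic and
invariant under such a group.

For $\lambda\in\C$ let $P_\lambda$ be the orthogonal projection onto the closed
subspace $K_\lambda=\{u\in\ell^2(\V)\mid Lu=\lambda u\}$. Its \emph{von Neumann
dimension} is
\[
\Dim K_\lambda=\EE\,\langle P_\lambda\delta_o,\delta_o\rangle .
\]
It vanishes if and only if $K_\lambda=0$ almost surely. For bounded self-adjoint
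$L$, it is the jump of the integrated density of states at $\lambda$.

\begin{theorem}\label{main}
Let $(\G,o,L,\alpha)$ be a unimodular random plane graph with an elliptic
operator $L$ and an angle structure $\alpha$, and let $\EE|o|<\infty$. Then, for
every $\lambda\in\C$,
\[
\Dim K_\lambda\le\EE\big[(\sigma(o)-1)\,\one_{\{P_\lambda\delta_o=0\}}\big].
\]
In particular, if $\alpha$ is balanced, then $K_\lambda=0$ almost surely.
\end{theorem}

\begin{corollary}\label{cor}
Let $(\G,o,L)$ be unimodular with $\EE|o|<\infty$, and let $\G$ have nonpositive
curvature. Then, for every $\lambda\in\C$,
\begin{equation}\label{bound}
\Dim K_\lambda\le\frac12\,\EE\sum_{w\sim o}\Big|\frac1{|o|}-\frac1{|w|}\Big| .
\end{equation}
For all $3\le p<q$ there is a periodic tessellation of nonpositive curvature,
with vertex degrees $p$ and $q$, whose adjacency operator gives equality at
$\lambda=0$.
\end{corollary}

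For instance, a periodic elliptic operator on a $q$-regular plane graph has no
$\ell^2$-eigenfunction if $q\ge6$, if $q\ge4$ and no face is a triangle, or if
$q=3$ and all faces have at least six sides.

A tessellation is \emph{vertex-transitive} if the automorphisms of its cell
structure act transitively on $\V$. Its \emph{vertex type} is the cyclic sequence
$(p_1,\dots,p_q)$ of the degrees of the faces around a vertex, up to reversal.

\begin{theorem}\label{trans}
For a vertex-transitive plane tessellation $\G$ the following are equivalent.
\begin{enumerate}
\item[i)] The adjacency operator has no eigenfunction in $\ell^2(\V)$.
\item[ii)] No periodic elliptic operator has an eigenfunction in $\ell^2(\V)$.
\item[iii)] There is a balanced angle structure which is invariant under all
automorphisms of $\G$.
\item[iv)] The vertex type is neither $(3,a,a)$ nor $(3,a,b,a)$ with $b\le5<a$.
\end{enumerate}
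\end{theorem}

\section{Geometry of tight families}

This section contains the local estimates behind all three theorems. We fix a
plane graph $\G$ with an angle structure $\alpha$. Note that \eqref{AV} forces
$|v|\ge2$ for all $v$.

Let $(X_v)_{v\in\V}$ be vectors in a complex vector space $H$ such that
\begin{equation}\label{rel}
X_w\in\operatorname{span}\big(\{X_v\}\cup\{X_y\mid y\sim v,\ y\ne w\}\big)
\qquad\text{whenever } w\sim v .
\end{equation}
This is the only form in which ellipticity will enter. For an edge $e=vw$ put
$X_e=\C X_v+\C X_w$.

\begin{definition}
A family $(U_f)_{f\in\F}$ of finite dimensional subspaces of $H$ is
\emph{tight} if $U_f=0$ for all unbounded faces, and
\[
U_f+X_e=U_g+X_e
\]
whenever $f$ and $g$ are the faces on the two sides of an edge $e$. We denote
this common space by $U_e$, and put $U_v=\sum_{e\ni v}U_e$. For a vertex, edge
or face $z$ we write $d_z=\dim U_z$.
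\end{definition}

Fix a tight family. For an edge $e=vw$ with faces $f,g$ on its two sides, define
\begin{align*}
\beta(v,w)&=d_e-\tfrac12\dim(U_f+\C X_v)-\tfrac12\dim(U_g+\C X_v)
\ \in\{0,\tfrac12,1\},\\
t(v,w)&=\alpha(e)\,d_e+(1-2\alpha(e))\,\beta(v,w)\ \ge0 .
\end{align*}
One should think of $t(v,w)$ as the share of $d_e$ which the edge passes to $v$.
The first lemma says that enough remains to pay the two faces.

\begin{lemma}\label{edge}
In this notation,
$t(v,w)+t(w,v)+(\frac12-\alpha(e))(d_f+d_g)\le d_e$.
\end{lemma}

\begin{proof}
The spaces $U_f+\C X_v$ and $U_f+\C X_w$ span $U_e$ and both contain $U_f$. So
their dimensions add up to at least $d_e+d_f$. The same holds for $g$. Hence
\[
\beta(v,w)+\beta(w,v)\le d_e-\tfrac12(d_f+d_g).
\]
Multiply by $1-2\alpha(e)\ge0$ and add $2\alpha(e)d_e$.
\end{proof}

The next proposition is the central estimate.

\begin{proposition}\label{vertex}
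For every vertex $v$,
\[
d_v\le\sum_{w\sim v}t(v,w)+(\sigma(v)-1)\,\one_{\{X_v=0\}} .
\]
If $\dim H=1$, the last term may be omitted.
\end{proposition}

\begin{proof}
Let $e_i=vw_i$, $i\in\Z/q\Z$, be the edges at $v$ in cyclic order, and let $f_i$
be the face in the corner between $e_i$ and $e_{i+1}$. Put
$W_i=U_{f_i}+\C X_v$. By tightness,
\[
U_{e_i}=W_{i-1}+\C X_{w_i}=W_i+\C X_{w_i}.
\]
Let $b_i^-=d_{e_i}-\dim W_{i-1}$ and $b_i^+=d_{e_i}-\dim W_i$, so that
$\beta_i:=\beta(v,w_i)=\frac12(b_i^-+b_i^+)$.

Any one edge is redundant:
\begin{equation}\label{skip}
U_v=\sum_{i\ne k}U_{e_i}\qquad\text{for every }k .
\end{equation}
Indeed, the right hand side contains $X_{w_k}$ by \eqref{rel}, and it contains
$W_{k-1}\subset U_{e_{k-1}}$.

Let $j\ne k$. We build up the sum \eqref{skip} starting from $U_{e_j}$. First we
add $U_{e_i}$ for $i=j+1,\dots,k-1$. Each of these shares $W_{i-1}$ with its
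predecessor, and so raises the dimension by at most $b_i^-$. Then we add
$U_{e_i}$ for $i=j-1,\dots,k+1$, which in the same way raises the dimension by
at most $b_i^+$. With $(j,k)$ denoting the open cyclic interval, we obtain
\begin{equation}\label{sweep}
d_v\le d_{e_j}+\sum_{i\in(j,k)}b_i^-+\sum_{i\in(k,j)}b_i^+ .
\end{equation}

We average this over antipodal pairs. Put $y_i=\alpha(e_i)/\sigma(v)\le\frac12$,
and divide $\R/\Z$ into consecutive half-open arcs $I_i$ of lengths $y_i$. Choose
$\theta\in\R/\Z$ uniformly, and define $j,k$ by $\theta\in I_j$ and
$\theta+\frac12\in I_k$. Then $j\ne k$, and $j=i$ has probability $y_i$. Up to a
null event, $i\in(j,k)$ means that $I_i$ lies in the half circle from $\theta$ to
$\theta+\frac12$, where an empty arc is read as the point at which it sits. This
has probability $\frac12-y_i$, and so does $i\in(k,j)$. Thus \eqref{sweep} gives
\begin{align*}
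d_v&\le\sum_i\big(y_id_{e_i}+(1-2y_i)\beta_i\big)\\
&=\sum_it(v,w_i)+\sum_i(\alpha(e_i)-y_i)(2\beta_i-d_{e_i}).
\end{align*}
Since $\beta_i\le1$ and $\beta_i\le d_{e_i}-\dim\C X_v$, we have
$2\beta_i-d_{e_i}\le\one_{\{X_v=0\}}$. The numbers $\alpha(e_i)-y_i$ are
nonnegative and add up to $\sigma(v)-1$. This proves the first statement.

Now let $\dim H=1$. We may assume $d_v=1$.

\smallskip

\textit{Case 1: $\beta_i>0$ for at least two indices.} For these we have
$d_{e_i}=1$ and $\beta_i\ge\frac12$, hence $t(v,w_i)\ge\frac12$.

\smallskip

\textit{Case 2: There is $k$ such that $\beta_i=0$ for all $i\ne k$.} Then
$W_{i-1}=U_{e_i}=W_i$ for $i\ne k$. So all $W_i$ coincide, and they equal $U_v$
by \eqref{skip}. Hence $d_{e_i}=1$ and $t(v,w_i)\ge\alpha(e_i)$ for all $i$.

\smallskip

In both cases $\sum_it(v,w_i)\ge1$.
\end{proof}

Finally, \eqref{AF} gives, for every bounded face,
\begin{equation}\label{face}
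d_f\le\sum_{e\in\partial f}\Big(\frac12-\alpha(e)\Big)d_f .
\end{equation}

\section{Proof of Theorem \ref{finite}}

Suppose that $u$ is a finitely supported eigenfunction. Take $H=\C$ and
$X_v=u(v)$. The eigenvalue equation gives \eqref{rel}.

Let $Y_0$ be the union of the closed edges with an endpoint in the support of
$u$. Let $\Omega$ be the unbounded component of $\R^2\setminus Y_0$, and let
$Y=\R^2\setminus\Omega$. This is a compact union of vertices, edges and bounded
faces. Put $U_f=\C$ if $f\subset Y$, and $U_f=0$ otherwise.

If an edge $e$ belongs to $Y_0$, then $X_e=\C$. If not, then $X_e=0$, and the
interior of $e$ lies in the same component of $\R^2\setminus Y_0$ as its two
faces. So the family is tight, and $d_z=1$ exactly for the vertices, edges and
faces $z$ contained in $Y$.

The vertices and edges in $Y$ form a finite nonempty graph in the plane, whose
bounded faces are the faces of $\G$ in $Y$. By Euler's formula,
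\[
\sum_vd_v-\sum_ed_e+\sum_fd_f
\]
is the number of components of this graph, and hence positive. On the other
hand, we may sum the second statement of Proposition \ref{vertex} over the
vertices and \eqref{face} over the faces. By Lemma \ref{edge}, this yields
$\sum_vd_v+\sum_fd_f\le\sum_ed_e$, a contradiction. \qed

\section{Proof of Theorem \ref{main} and Corollary \ref{cor}}

We keep the scheme of the previous section, with sums replaced by densities. The
new task is to find a tight family whose Euler characteristic is at least
$\Dim K_\lambda$, up to a small error. We first collect three tools.

\medskip

Call vertices, edges and bounded faces \emph{cells}, and let $n(z)$ be the number
of vertices of the cell $z$. The \emph{density} of an equivariant function
$g\ge0$ on the cells is
\[
[g]=\EE\sum_{z\ni o}\frac{g(z)}{n(z)} .
\]
We write $[g]_\V$, $[g]_\E$, $[g]_\F$ if the sum is restricted to one kind of
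cell. As $\EE|o|<\infty$, we have $[1]<\infty$. Spreading the mass of each cell
evenly over its vertices extends the mass transport principle to cells: in an
equivariant transport, the mass sent and the mass received have the same
density.

Let $\mathcal H=\bigoplus_z\mathcal H_z$ be an equivariant orthogonal sum of
finite dimensional Hilbert spaces indexed by cells. For an equivariant closed
subspace $S$ with orthogonal projection $Q$, let $\Dim S$ be the density of
$z\mapsto\tr Q_{zz}$. This is monotone and additive over orthogonal sums, and
$\Dim\mathcal H$ is the density of $z\mapsto\dim\mathcal H_z$. For
$\mathcal H=\ell^2(\V)$ it agrees with the earlier definition. We recall the
standard rank--nullity theorem.

\begin{lemma}\label{rank}
If $T$ is an equivariant, closed, densely defined operator between two such
spaces, then $\Dim(\ker T)^\perp=\Dim\overline{\ran T}$.
\end{lemma}

\begin{proof}
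The partial isometry $W$ in the polar decomposition of $T$ is equivariant. The
projections onto the two subspaces are $W^*W$ and $WW^*$. Let $z$ send to $z'$
the squared Hilbert--Schmidt norm of the block $W_{z'z}$. Then $z$ sends
$\tr(W^*W)_{zz}$ in total, and $z'$ receives $\tr(WW^*)_{z'z'}$.
\end{proof}

Suppose that for each bounded face $f$ a side $e_f$ has been chosen, and let
$p(f)$ be the face across $e_f$. The \emph{route} of $f$ is the sequence
$f,p(f),p^2(f),\dots$, stopped if it reaches an unbounded face. The route of an
unbounded face consists of that face alone. We call the choice a
\emph{drainage} if no route repeats a face and each bounded face lies on only
finitely many routes. In that case $f\mapsto e_f$ is injective.

\begin{lemma}\label{drain}
After adding random marks which preserve unimodularity, $\G$ has an equivariant
drainage.
\end{lemma}

\begin{proof}
We may condition on whether unbounded faces exist. If they do, choose $e_f$
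uniformly among the sides of $f$ which lead closer, in the dual graph, to the set
of unbounded faces. Let each bounded face send unit mass to the last edge crossed
by its route. As $[1]_\F<\infty$, almost surely every edge receives finite mass.
So we have a drainage.

Otherwise, consider the simple graph on $\F$ in which faces with a common side
are adjacent. It is connected and locally finite. It has one end, because any
two faces avoiding a large disc can be joined outside that disc. By the mass
transport principle for cells, it is unimodular when rooted according to
$[\,\cdot\,]_\F$. Now, every component of the wired uniform spanning forest of a
one-ended unimodular random graph is almost surely one-ended. This is proved in
\cite{Hu} for transient graphs and in \cite[Theorem 1]{EH} for recurrent ones.
Let $p(f)$ be the next face on the ray from $f$ in this forest, and choose $e_f$
uniformly among the common sides of $f$ and $p(f)$.
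\end{proof}

For an oriented edge $(v,w)$, let $l(v,w)$ and $r(v,w)$ be the faces on its left
and right. A \emph{flow} is an antisymmetric function $c$ on oriented edges with
$\sum_{w\sim v}c(v,w)=0$ for all $v$. The following lemma is where planarity is
used globally.

\begin{lemma}\label{flow}
Fix a drainage. Let $c$ be an absolutely summable complex flow. Let
$\varphi:\F\to\C$ vanish on all unbounded faces and on all but finitely many
faces of each route. If
\begin{equation}\label{pot}
c(v,w)=\varphi(l(v,w))-\varphi(r(v,w))
\end{equation}
holds on all edges $e_f$, then it holds on all edges.
\end{lemma}

\begin{proof}
Let $e$ be an edge not of the form $e_f$. Draw a curve which crosses $e$ and then
follows, in the two directions, the routes of the two faces of $e$, crossing the
corresponding edges $e_f$. If the routes meet, close the curve in their first
common face. If not, let both ends run to infinity, either along an infinite
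route or inside an unbounded face. We obtain a Jordan curve in
$\R^2\cup\{\infty\}$ which avoids the vertices and crosses each edge at most
once.

Let $S$ be the set of vertices on one side of it. The crossed edges are exactly
the edges leaving $S$; orient them away from $S$. Summing the flow condition over
$S$ is legitimate by absolute summability, and shows that the values of $c$ on
these edges add up to zero. The right hand sides of \eqref{pot} also add up to
zero, since they telescope along the curve. As \eqref{pot} holds on all crossed
edges other than $e$, it holds on $e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $K=K_\lambda$ and $X_v=P_\lambda\delta_v\in K$. For $u\in K$ we have
$u(v)=\langle u,X_v\rangle$. So the eigenvalue equation gives
\[
\overline{(a(v,v)-\lambda)}\,X_v+\sum_{w\sim v}\overline{a(v,w)}\,X_w=0 ,
\]
and \eqref{rel} holds with $H=K$.

Fix an equivariant drainage and an integer $M\ge1$. The \emph{height} of a
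bounded face $f$ is the largest $n$ such that $f=p^n(g)$ for some face $g$. It is
finite and increases strictly along routes. Call a face \emph{low} if it is
bounded and has height less than $M$. The low faces of a route form an initial
segment with at most $M$ members. Let $\varepsilon_M$ be the density of the
bounded faces which are not low. By dominated convergence, $\varepsilon_M\to0$ as
$M\to\infty$.

\smallskip

\textit{Step 1: There is a largest tight family in $K$ which vanishes on all
faces that are not low.}

For such faces put $U_f^n=0$ for all $n$. For low $f$, let $U_f^0$ be the sum of
the spaces $X_{e_g}$ over the low faces $g$ on the route of $f$, and put
\[
U_f^{n+1}=U_f^n\cap\bigcap_{e\in\partial f}\big(U^n_{g(e)}+X_e\big),
\]
where $g(e)$ is the face across $e$. For each $f$, these spaces decrease and have
dimension at most $2M$. So they stabilize at some $U_f$, and the family $(U_f)$
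is tight and equivariant. Any tight family vanishing off the low faces is
contained in $(U_f^0)$, as one sees by following routes. By induction it is
contained in every $(U_f^n)$, and hence in $(U_f)$.

From now on we use this family. We have $d_f\le2M$, $d_e\le2M+2$ and
$d_v\le(2M+2)|v|$, so $[d]<\infty$.

Let $Q_z$ be the orthogonal projection of $\ell^2(\V)$ onto $U_z$. If each cell
$z$ sends the mass $\|Q_z\delta_y\|^2$ to each vertex $y$, then it sends $d_z$ in
total. Therefore, almost surely,
\begin{equation}\label{bessel}
\sum_z\|Q_z\delta_y\|^2<\infty\qquad\text{for all }y\in\V .
\end{equation}

\smallskip

\textit{Step 2: An injective boundary operator.}

Define subspaces $U_e'\subset U_e$ by
\[
U_e'=\begin{cases}
U_e\ominus U_f&\text{if $e=e_f$ and $f$ is low},\\
0&\text{if $e=e_f$ and $f$ is not low},\\
U_e&\text{otherwise}.
\end{cases}
\]
In the second case $U_f=0$, so that $d_e\le2$. Let $C_0=\bigoplus_vU_v$. Let $C_1$
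be the Hilbert space of square summable antisymmetric functions $c$ on oriented
edges with $c(v,w)\in U'_{vw}$. Transporting mass from $f$ to $e_f$, we find
\begin{equation}\label{dims}
\Dim C_0=[d]_\V,\qquad \Dim C_1\ge[d]_\E-[d]_\F-2\varepsilon_M .
\end{equation}
The formula $\partial c(v)=\sum_{w\sim v}c(v,w)$ defines a closable operator from
the finitely supported elements of $C_1$ to $C_0$. Its closure, again denoted by
$\partial$, is given by the same formula. We claim that it is injective.

Let $\partial c=0$. For each $y\in\V$, the function $(v,w)\mapsto c(v,w)(y)$ is a
flow. It is absolutely summable by \eqref{bessel} and the Cauchy--Schwarz
inequality, because $|c(v,w)(y)|\le\|c(v,w)\|\,\|Q_{vw}\delta_y\|$.

Define $\varphi_f\in K$ as follows. If $f$ is not low, put $\varphi_f=0$. For low
faces, define $\varphi_f$ recursively from $\varphi_{p(f)}$ by requiring
\begin{equation}\label{pot2}
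c(v,w)=\varphi_{l(v,w)}-\varphi_{r(v,w)}
\end{equation}
on the edge $e_f$. If $f$ is bounded and not low, then \eqref{pot2} holds on
$e_f$ as well, both sides being zero. By Lemma \ref{flow}, applied for each $y$,
the identity \eqref{pot2} holds on all edges.

Consequently $\varphi_f-\varphi_g\in U_e$ whenever $e$ lies between $f$ and $g$.
This means that the family $(U_f+\C\varphi_f)$ is tight. It vanishes off the low
faces, so $\varphi_f\in U_f$ by Step 1.

Now let $f$ be low and suppose that $\varphi_{p(f)}=0$. Then $\varphi_f$ is, up to
sign, the value of $c$ on $e_f$, which is orthogonal to $U_f$. So $\varphi_f=0$.
By induction backwards along routes, all $\varphi_f$ vanish. Hence $c=0$, as
claimed.

\smallskip

\textit{Step 3: $\Dim K\le[d]_\V-[d]_\E+[d]_\F+2\varepsilon_M$.}

Define $Ju=(Q_vu)_{v\in\V}$ for those $u\in\ell^2(\V)$ for which this lies in
$C_0$. The operator $J$ is closed, and it is densely defined by \eqref{bessel}.
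Since $X_v\in U_v\subset K$, its kernel is $K^\perp$. For finitely supported
$c\in C_1$, antisymmetry gives
\[
\langle\partial c,Ju\rangle=\sum_v\sum_{w\sim v}\langle c(v,w),u\rangle=0 .
\]
Thus $\overline{\ran\partial}$ and $\overline{\ran J}$ are orthogonal subspaces
of $C_0$. By Lemma \ref{rank} and Step 2, their dimensions are $\Dim C_1$ and
$\Dim K$. The claim follows from \eqref{dims}.

\smallskip

\textit{Step 4: Conclusion.}

Let each edge $e=vw$ send the mass $t(v,w)$ to $v$, the mass $t(w,v)$ to $w$, and
the mass $(\frac12-\alpha(e))d_f$ to the face $f$ on each of its two sides. No
mass goes to unbounded faces. By Lemma \ref{edge}, $e$ sends at most $d_e$. By
\eqref{face}, a bounded face $f$ receives at least $d_f$. By Proposition
\ref{vertex}, a vertex $v$ receives at least
$d_v-(\sigma(v)-1)\one_{\{X_v=0\}}$. Hence
\[
[d]_\V-[d]_\E+[d]_\F\le\EE\big[(\sigma(o)-1)\one_{\{X_o=0\}}\big].
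\]
The right hand side does not depend on $M$. Combining this with Step 3 and
letting $M\to\infty$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For the angle structure \eqref{canon},
\[
\sigma(v)-1=\sum_{w\sim v}\Big(\frac1{|w|}-\frac1{|v|}\Big)_+ .
\]
By mass transport, $\EE[\sigma(o)-1]$ is the right hand side of \eqref{bound}.

Given $3\le p<q$, choose an integer $k$ with $\frac1p+\frac1{2k}\le\frac12$.
Consider the group generated by the reflections in the sides of a hyperbolic
triangle with angles $\pi/p$, $\pi/q$, $\pi/k$. The images of the side joining the
first two corners form a bipartite tessellation by $2k$-gons. It has nonpositive
curvature. Its vertex classes $\V_p$, $\V_q$ have degrees $p$, $q$ and densities
$\frac q{p+q}$, $\frac p{p+q}$.

The adjacency operator maps $\ell^2(\V_p)$ into $\ell^2(\V_q)$. So Lemma
\ref{rank} gives $\Dim K_0\ge\frac{q-p}{p+q}$. The right hand side of
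\eqref{bound} equals $\frac p{p+q}\,q\,(\frac1p-\frac1q)=\frac{q-p}{p+q}$.
\end{proof}

\section{Proof of Theorem \ref{trans}}

Theorem \ref{main} shows that iii) implies ii), and ii) trivially implies i). In
what follows, densities refer to the full automorphism group. It has finitely
many orbits of cells, so an invariant set of cells of density zero is empty.

\begin{proof}[Proof that \textup{i)} implies \textup{iv)}]
Suppose that iv) fails. For type $(3,a,a)$, call the triangles and the edges not
on a triangle \emph{pieces}. For type $(3,a,b,a)$ with $b\le5<a$, the pieces are
the triangles and the $b$-gons. Every edge belongs to exactly one piece, and
every vertex to exactly two.

For each piece $z$ we choose an eigenspace $S_z$ of its adjacency matrix. For a
$k$-gon we take the two dimensional eigenspace of $2\cos(2\pi/k)$, and for an edge
that of $-1$. Let $T$ map $u\in\ell^2(\V)$ to the family of the orthogonal
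projections of $u|_z$ onto $S_z^\perp$. The target space of $T$ has von Neumann
dimension $\frac13+\frac12$ in the first case and $\frac13+\frac{b-2}b$ in the
second. Both numbers are less than $1$, so $\ker T\ne0$ by Lemma \ref{rank}.

The adjacency operator is the sum of those of the pieces. It therefore acts on
$\ker T$ as multiplication by $-2$ in the first case, and by $-1+2\cos(2\pi/b)$
in the second.
\end{proof}

\begin{proof}[Proof that \textup{iv)} implies \textup{iii)}]
Let $(p_1,\dots,p_q)$ be the vertex type; note that $q\ge3$. A tessellation with
$1-\frac{|v|}2+\sum_{f\ni v}\frac1{|f|}>0$ at every vertex is finite \cite{DM}.
Hence
\begin{equation}\label{vc}
\sum_{i=1}^q\frac1{p_i}\le\frac q2-1 .
\end{equation}
Condition \eqref{AF} says that the mean of $\alpha$ over the sides of $f$ is at
most $\frac12-\frac1{|f|}$. So it suffices that this mean be at most $\frac16$
for triangles, $\frac14$ for $|f|\ge4$, $\frac3{10}$ for $|f|\ge5$, or $\frac13$
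for $|f|\ge6$. We will repeatedly use that the sides of a face of odd degree
cannot alternate between two classes. An edge is called \emph{triangular} if it
is a side of a triangle.

For $q\ge6$, and for $q=4$ without triangles, take $\alpha=1/q$. The following
cases remain.

\smallskip

\textit{Case 1: $q=3$.}

By \eqref{vc}, there is at most one triangle at a vertex. The type $(3,a,c)$
forces $a=c$ by alternation, and is excluded by iv). So all $p_i\ge4$.

For an edge $e$, let $a(e)$ be the degree of the third face at an endpoint of
$e$. It is determined by the type and the two faces of $e$, so both endpoints
give the same value. Put
\[
\alpha(e)=(1-\tau)\frac2{a(e)}+\frac\tau2 .
\]
Since $\sum_i2/p_i\le1$, we can choose $\tau\in[0,1]$ such that $\sigma=1$. We
have $2/a(e)\le\alpha(e)\le\frac12$. At any corner of a face $f$, the values of
$\alpha$ on the two sides add up to $1-\alpha(e)\le1-2/|f|$, where $e$ is the
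third edge at that vertex. This gives \eqref{AF}.

\smallskip

\textit{Case 2: $q=4$, and there are triangles.}

By \eqref{vc}, there are at most two triangles at a vertex. They are not
consecutive, for otherwise the sides of a triangle would alternately border
triangles and other faces. By alternation again, the type is $(3,a,b,a)$ with
$a\ge4$. If $b\le5$, then iv) and \eqref{vc} force $a=5$ and $b\ge4$. Thus each
vertex lies on exactly one triangle, and $b\ge6$ or $a=5$.

Put $\alpha=\frac16$ on triangular edges and $\alpha=\frac13$ on the others. Then
$\sigma=1$, and triangles satisfy \eqref{AF}. Let $f$ be another face. If $f$ is
not opposite to the triangle at any of its vertices, then $\alpha$ alternates
along $\partial f$ and has mean $\frac14$. Otherwise $|f|=b$, and we are done if
$b\ge6$.

Finally, let $a=5$. A pentagon with a triangular side must be opposite to the
triangle at one of its vertices, since its sides cannot alternate. By
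transitivity, the face opposite to the triangle at any vertex is a pentagon with
a triangular side. There the mean of $\alpha$ is at most
$\frac15(\frac16+\frac43)=\frac3{10}$.

\smallskip

\textit{Case 3: $q=5$, and each vertex lies on $k\le4$ triangular edges.}

Put $\alpha=\frac16$ on triangular edges and $\alpha=(1-\frac k6)/(5-k)$ on the
others. Then $\sigma=1$. If $k\le3$, all values are at most $\frac14$. If $k=4$,
the second value is $\frac13$ and is taken on pairwise disjoint edges. So the
mean over any face is again at most $\frac14$.

\smallskip

\textit{Case 4: $q=5$, and all edges are triangular.}

By \eqref{vc}, the type is $(3,3,a,3,c)$ with $a,c\ge4$, or $(3,3,3,3,a)$ with
$a\ge6$.

\smallskip

\textit{Case 4.1: Type $(3,3,a,3,c)$.}

The edges between two triangles form a perfect matching, so a triangle has at
most one such side. These edges have density $\frac12$, and the triangles have
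density $1$. Hence every triangle has exactly one. Put $\alpha=0$ on the matching
and $\alpha=\frac14$ elsewhere. Then $\sigma=1$, the mean over each triangle is
$\frac16$, and the mean over any other face is $\frac14$.

\smallskip

\textit{Case 4.2: Type $(3,3,3,3,a)$.}

Call a triangle \emph{outer} if it shares a side with an $a$-gon, and
\emph{central} otherwise. An outer triangle has only one such side, since each
vertex lies on only one $a$-gon. The sides of $a$-gons have density $1$, and the
triangles have density $\frac43$. So the central triangles have density
$\frac13$. By transitivity, each vertex lies on exactly one of them.

Put $\alpha=\frac13$ on the sides of $a$-gons, $\alpha=\frac16$ on the sides of
central triangles, and $\alpha=0$ elsewhere. Then $\sigma=1$, and \eqref{AF} holds
for $a$-gons and central triangles.

Let $f$ be an outer triangle, and let $v$ be its vertex opposite to the $a$-gon
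side. Among the four consecutive triangles at $v$, the first and the last have an
$a$-gon side through $v$. So $f$ is one of the middle two, and the other middle
one is central. Therefore the values of $\alpha$ on $\partial f$ are
$\frac13,\frac16,0$, with mean $\frac16$.

\smallskip

In every case $\alpha$ is invariant under all automorphisms.
\end{proof}

\section{Further remarks}

Theorem \ref{main} says more than \eqref{bound}. If a periodic elliptic operator
on a graph of nonpositive curvature has an $\ell^2$-eigenvalue, then all
corresponding eigenfunctions vanish at a common vertex, and this vertex can be
chosen to have a neighbour of smaller degree. The examples in Corollary
\ref{cor} have nonzero $\ell^2$-eigenspaces although, by Theorem \ref{finite},
they have no finitely supported eigenfunctions. So the theorem of \cite{KLPS}
does not extend to $\ell^2$ without a condition such as balance, even for the
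adjacency operator of a periodic tessellation.

The following questions are not answered here.

\begin{itemize}
\item Let $\G$ be a periodic tessellation of nonpositive curvature without an
invariant balanced angle structure. Must some invariant elliptic operator on $\G$
have an $\ell^2$-eigenfunction? We have proved necessity of our criterion only in
the setting of Theorem \ref{trans}.

\item Our method gives no modulus of continuity for the integrated density of
states. Labellings yield log-H\"older continuity where they exist \cite{Bo,Na}.
Does this hold for every balanced angle structure, if the degrees are bounded
and the operator is bounded, self-adjoint and uniformly elliptic?

\item Is the spectrum of a periodic self-adjoint elliptic operator purely
absolutely continuous when there is an invariant balanced angle structure?
\end{itemize}

\end{document}
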